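\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the Euler-Poisson threshold]
{A short proof of the sharp threshold for the spherically symmetric pressureless Euler-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhatnagar and Liu determined, under a periodicity assumption, which radial data give global solutions of the repulsive pressureless Euler-Poisson system in four dimensions with a positive background. Their subcritical region is defined through auxiliary initial value problems. We prove their theorem, without the assumption, from one identity: the squared distance of a particle from the origin solves a harmonic oscillator equation with constant forcing. Differentiating this identity with respect to the initial position shows that the region is given by $(u_{0r}-u_0/r)^2<k(2\rho_0-\bar\rho_0)$, where $\bar\rho_0(r)$ is the mean initial density in the ball of radius $r$. The same variables give a short treatment of the zero background case in all dimensions $N\geq2$.
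\end{abstract}
\maketitle

\section{Introduction}

The pressureless Euler-Poisson (EP) system with repulsion $k>0$ and constant background $c\geq0$ is
\begin{equation}\label{EP}
\rho_t+\nabla\cdot(\rho\mathbf u)=0,\qquad
\mathbf u_t+(\mathbf u\cdot\nabla)\mathbf u=-k\nabla\phi,\qquad
-\Delta\phi=\rho-c,
\end{equation}
for $t>0$ and $\mathbf x\in\mathbb R^N$. Convection steepens the velocity and the Poisson force resists this. The boundary between the data that stay smooth (the \textbf{subcritical region}) and those that do not is called a critical threshold. For $N=1$ and $c>0$, Engelberg, Liu and Tadmor \cite{ELT} found the subcritical region to be
\begin{equation}\label{oneD}
u_{0x}^2<k(2\rho_0-c).
\end{equation}

For $N\geq2$ and spherically symmetric flows, with $r=|\mathbf x|$ and $\mathbf u=u\,\mathbf x/r$, the system becomes
\begin{equation}\label{radial}
\begin{aligned}
&(r^{N-1}\rho)_t+(r^{N-1}\rho u)_r=0,\qquad t>0,\ r>0,\\
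&u_t+uu_r=-k\phi_r,\\
&-(r^{N-1}\phi_r)_r=r^{N-1}(\rho-c).
\end{aligned}
\end{equation}
When $c=0$, the regularity problem was reduced in \cite{ELT} to the sign of the derivative of the flow map, and this map was computed explicitly for $N=4$. By that method Masaki \cite{M} obtained necessary and sufficient conditions for velocities of either sign. Wei, Tadmor and Bae \cite{WTB} gave a sharp threshold for expanding flows, and Tan \cite{T} studied \eqref{radial} through a system of four ODEs along characteristics.

When $c>0$ the particles oscillate. The work of Carrillo and Shu \cite{CS} and of Rozanova \cite{R23} singles out $N=4$: it is the only dimension $N\geq2$ in which the period does not depend on the amplitude. Two characterizations of the subcritical region are known to us in this case. Bhatnagar and Liu \cite[Theorem 2.1]{BL} transform the four ODEs into a forced Hill equation and trap its solution between two comparison functions. They assume, on numerical evidence, that all solutions of the Hill equation are periodic. Rozanova \cite{R24} needs no such assumption. She linearizes the ODEs by Radon's lemma (see also \cite{RT}), integrates the linear system in a new independent variable on each half period, and locates the extrema of the solution. Her criterion is the positivity of the smaller of two expressions built from a chain of auxiliary constants.

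This paper proves the theorem of \cite{BL} without solving or estimating any equation with periodic coefficients. In non-technical terms, the results are the following.
\begin{itemize}
\item For $c>0$ and $N=4$, global existence is equivalent to one inequality of the same shape as \eqref{oneD}, and this inequality describes exactly the region $\Theta_4$ of \cite{BL}. This is Theorem \ref{main}.
\item For $c=0$ and $N\geq2$, the thresholds of \cite{BL} follow by checking one sign at infinity and at no more than three finite times. This is Theorem \ref{zero}.
\end{itemize}

\subsection{Roadmap for the case $c>0$}
Let $X(t,r)$ be the position of the particle that starts at $r$.
\begin{itemize}
\item The solution is smooth as long as $X_r>0$. This step is the method of \cite{ELT,M}.
\item For $N=4$ we have $(X^2/2)''+kc\,X^2/2=E(r)$, where $E/2$ is the conserved energy of the particle. This is the classical virial identity for the Ermakov-Pinney equation \cite{P}. Its case $c=0$ is the explicit solution of \cite{ELT}.
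\item The coefficient $kc$ does not depend on $r$. Hence $XX_r$ is a constant plus a sinusoid, and it stays positive exactly when its mean exceeds its amplitude.
\end{itemize}
The last step replaces the comparison argument of \cite{BL} and the integration and minimization of \cite{R24}. We have not found the resulting inequality in the literature. We claim no priority for removing the periodicity assumption, which is already implicit in \cite{R24}.

\section{Main results}

We take the data of \cite{BL}. Thus $\rho_0\geq0$ and $\mathbf u_0$ are smooth and spherically symmetric on $\mathbb R^N$, with $\rho_0-c\in H^\ell$ and $\mathbf u_0\in H^{\ell+1}$ for some $\ell>N/2$. For $c>0$ the Sobolev hypothesis is used only through the fact that $(\rho_0,u_0,u_{0r})\to(c,0,0)$ as $r\to\infty$. We write
\[
m(r)=\int_0^r\rho_0(\xi)\xi^{N-1}d\xi,\qquad
\bar\rho_0(r)=\frac{Nm(r)}{r^N}=c-\frac{N\phi_{0r}(r)}{r}.
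\]

A \emph{solution on $[0,T_*)$} is a smooth solution of \eqref{radial} on $[0,T_*)\times(0,\infty)$ whose characteristics do not reach the origin, and which has no mass at or through the origin. As in \cite[Section 3]{BL}, the last requirement is used in the form
\begin{equation}\label{bc}
\lim_{r\to0}r^{N-1}\phi_r=0,\qquad \phi_{rt}=\rho u.
\end{equation}
Every spherically symmetric solution of \eqref{EP} that is smooth on $[0,T_*)\times\mathbb R^N$ has these properties. The solution is \emph{global} if one can take $T_*=\infty$, and it \emph{breaks down} otherwise.

\begin{theorem}[Sharp threshold]\label{main}
Let $c>0$, $N=4$ and $T=2\pi/\sqrt{kc}$. The following are equivalent.
\begin{enumerate}
\item System \eqref{radial} has a global solution.
\item For every $r>0$,
\begin{equation}\label{thr}
\Big(u_{0r}(r)-\frac{u_0(r)}{r}\Big)^2<k\big(2\rho_0(r)-\bar\rho_0(r)\big).
\end{equation}
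\item For every $r>0$, the point $(r,u_0(r),\phi_{0r}(r),u_{0r}(r),\rho_0(r))$ lies in the set $\Theta_4$ of Definition \ref{deftheta}.
\end{enumerate}
If they hold, the solution is $T$-periodic in time. If they fail, it breaks down before time $T$.
\end{theorem}

The equivalence of (1) and (3) is \cite[Theorem 2.1]{BL} with its periodicity hypothesis removed. Lemma \ref{flow}(c) adds two facts when $\rho_0(0)>0$. A global solution is then smooth on all of $\mathbb R^4$, with $\nabla\mathbf u$ bounded. At a breakdown, $u_r\to-\infty$ along a characteristic, and $\rho\to\infty$ along it unless $\rho$ vanishes there.

We now recall the definition of $\Theta_4$. Given $(\alpha,x,y,z,\omega)$ with $\alpha>0$, $\omega>0$ and $y/\alpha<c/N$, put
\[
\sigma=\frac cN-\frac y\alpha,\qquad a=\frac{xz+ky}{\alpha\omega},\qquad
G(R)=a+k\int_1^R\xi^{1-N}d\xi .
\]
Let $q,s,\Gamma$ solve
\begin{equation}\label{qs}
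q'=ks-q^2,\quad s'=-q(c+Ns),\quad \Gamma'=-q\Gamma,\qquad
(q,s,\Gamma)(0)=\Big(\frac x\alpha,-\frac y\alpha,1\Big).
\end{equation}
The nonlinear quantity of \cite{BL} is $A=\Gamma\,G(1/\Gamma)$. Let $t_1<t_2$ be its first two zeros in $[0,\infty)$, as far as they exist, and define $\eta_i$ by
\begin{equation}\label{etai}
L\eta_i=k\Gamma^{N-1},\quad \eta_i(t_i)=\eta_i'(t_i)=0,\qquad
L:=\frac{d^2}{dt^2}+k\big(c+(N-1)s\big).
\end{equation}

\begin{definition}[{\cite[Definition 2.2]{BL}}]\label{deftheta}
Let $N=4$. A point as above lies in $\Theta_4$ in the following two cases.
\begin{itemize}
\item $(x,y)=(0,0)$ and $z^2<k(2\omega-c)$.
\item $(x,y)\neq(0,0)$,
\begin{equation}\label{window}
\frac k2\Big(\sqrt{y_m/\sigma}-1\Big)<a<\frac k2\Big(\sqrt{y_M/\sigma}-1\Big),
\end{equation}
and, with the convention $1/0=\infty$,
\begin{equation}\label{between}
\begin{aligned}
&\frac1{\max_i\eta_i(0)}<\omega<\frac1{\min_i\eta_i(0)}&&\text{if }x\neq0,\\
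&z\in\frac{ky}{\alpha a}\big(\eta_1'(0),\eta_2'(0)\big)&&\text{if }x=0.
\end{aligned}
\end{equation}
\end{itemize}
Here $y_m<y_M$ are the two roots $Y$ of
\begin{equation}\label{roots}
k\sqrt Y+\frac{kc}{4\sqrt Y}=\frac1{\sqrt\sigma}\Big(\frac{x^2}{\alpha^2}+k\sigma+\frac{kc}4\Big).
\end{equation}
\end{definition}

For fixed $(\alpha,x,y)$ this definition builds a region of the $(z,\omega)$ plane one segment at a time. By \eqref{thr}, the segments fill the inside of a parabola.

The second result corresponds to \cite[Theorems 2.3, 2.5 and 2.7]{BL}. As in the proofs given there, we assume that every ball about the origin has positive mass.

\begin{theorem}[Zero background]\label{zero}
Let $c=0$, $N\geq2$, and $m(r)>0$ for $r>0$. System \eqref{radial} has a global solution if and only if, for every $r>0$,
\[
(r,u_0(r),\phi_{0r}(r),u_{0r}(r),\rho_0(r))\in
\Sigma_N\cup\{(\alpha,x,y,z,0):\ x>0,\ xz+ky\geq0\}.
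\]
\end{theorem}

\begin{definition}\label{defsigma}
A point with $\alpha,\omega>0$ and $y<0$ lies in $\Sigma_N$ if $a>-k/(N-2)$ (no restriction when $N=2$) and one of the following holds:
\begin{itemize}
\item $a\geq0$ and $x>0$;
\item $a<0$, $x\neq0$ and $x\,\big(1/\omega-\eta_1(0)\big)>0$;
\item $a<0$, $x=0$ and $z/\omega>\eta_1'(0)$;
\item $0\leq a<-x^2/(2\alpha y)$, $x<0$ and $\eta_1(0)<1/\omega<\eta_2(0)$.
\end{itemize}
\end{definition}

These are the conditions in the propositions of \cite[Section 7]{BL}. In \cite[Definitions 2.6 and 2.8]{BL} they are rewritten by taking reciprocals. The two forms agree when the numbers $\eta_i(0)$ being inverted are positive. Remark \ref{sign} shows that this can fail, so we keep the form above.

Section \ref{prelim} sets up the flow map. Section \ref{osc} derives the threshold \eqref{thr}. Section \ref{region} identifies it with $\Theta_4$ and completes the proof of Theorem \ref{main}. Section \ref{c0}, which is not needed for Theorem \ref{main}, treats $c=0$. Section \ref{final} contains some comments.

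\section{Preliminary calculations}\label{prelim}

In this section $N\geq2$ and $c\geq0$. A prime denotes $\partial_t$ at fixed initial position $r$. Consider
\begin{equation}\label{X}
X''=km(r)X^{1-N}-\frac{kc}NX,\qquad X(0,r)=r,\quad X'(0,r)=u_0(r).
\end{equation}
Put
\[
R=\frac Xr,\quad J=X_r,\qquad p_0=u_{0r},\quad q_0=\frac{u_0}r,\quad
\sigma=\frac m{r^N},\quad s_0=\sigma-\frac cN=-\frac{\phi_{0r}}r .
\]
Dividing \eqref{X} by $r$, and differentiating it in $r$, we get
\begin{align}
R''&=k\sigma R^{1-N}-\frac{kc}NR,&& R(0)=1,\ R'(0)=q_0,\label{R}\\
J''&=k\rho_0R^{1-N}-k\Big((N-1)\sigma R^{-N}+\frac cN\Big)J,&& J(0)=1,\ J'(0)=p_0.\label{J}
\end{align}
Equation \eqref{R} has the energy integral
\begin{equation}\label{energy}
R'^2+\frac{kc}N(R^2-1)=q_0^2+2k\sigma\int_1^R\xi^{1-N}d\xi .
\end{equation}
If $\sigma>0$, the right side tends to $-\infty$ as $R\to0$. So $R$ stays in a half line $[\delta,\infty)$ with $\delta>0$. The force in \eqref{R} is Lipschitz there, and therefore $R$ and $J$ exist for all time.

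The next lemma is the usual reduction to the flow map; compare \cite[Section 5]{ELT} and \cite[Section 2]{M}. We include a proof.

\begin{lemma}\label{flow}
Let $0<T_*\leq\infty$.
\begin{enumerate}
\item[(a)] The characteristics of a solution on $[0,T_*)$ solve \eqref{X} and satisfy $X>0$ and $J>0$. Along them,
\begin{equation}\label{rep}
u=X',\qquad u_r=\frac{J'}J,\qquad \rho=\frac{\rho_0}{R^{N-1}J}.
\end{equation}
\item[(b)] If $m>0$ on $(0,\infty)$ and $J>0$ on $[0,T_*)\times(0,\infty)$, there is a unique solution on $[0,T_*)$.
\item[(c)] Let $\rho_0(0)>0$ and let $T_*$ be maximal in (b). Then the solution is smooth on $[0,T_*)\times\mathbb R^N$, and $\nabla\mathbf u$ is bounded on $[0,t]\times\mathbb R^N$ for each $t<T_*$. If $T_*<\infty$, then as $t\to T_*$ we have $u_r\to-\infty$ along the characteristic from some $r>0$, and $\rho\to\infty$ along it unless $\rho_0(r)=0$.
\end{enumerate}
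\end{lemma}

\begin{proof}
Let $M=cr^N/N-r^{N-1}\phi_r$. Then \eqref{radial} and \eqref{bc} together are equivalent to
\begin{equation}\label{Msys}
\begin{gathered}
M_r=r^{N-1}\rho,\qquad M(t,0+)=0,\\
M_t+uM_r=0,\qquad u_t+uu_r=kMr^{1-N}-\frac{kc}Nr .
\end{gathered}
\end{equation}

(a) By \eqref{Msys}, $M(t,X(t,r))=m(r)$ and $X$ solves \eqref{X}. Differentiating $X'=u(t,X)$ and $M(t,X)=m$ in $r$ gives $J=\exp\int_0^tu_r>0$ and \eqref{rep}.

(b) We have $R''\leq k\sigma$ where $R\geq1$, and $|R'|=|q_0|$ where $R=1$. Hence $R\leq1+|q_0|t+k\sigma t^2/2$, and $X\to0$ as $r\to0$. As $r\to\infty$, the parameters $(\sigma,q_0,p_0,\rho_0)$ tend to $(c/N,0,0,c)$, for which $R\equiv J\equiv1$. So $R,J\to1$ in $C^1$ on bounded time intervals. Thus $X(t,\cdot)$ is a diffeomorphism of $(0,\infty)$ for $t<T_*$. The formulas $u(t,X)=X'$ and $M(t,X)=m$ now define a solution of \eqref{Msys}. It is unique by (a).

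(c) The functions
\[
\sigma=\int_0^1\rho_0(\theta\mathbf x)\theta^{N-1}d\theta>0,\qquad
q_0=\int_0^1(\nabla\cdot\mathbf u_0)(\theta\mathbf x)\theta^{N-1}d\theta
\]
are smooth on $\mathbb R^N$, and hence so is the flow $\mathbf x\mapsto R\,\mathbf x$. Its Jacobian matrix has the eigenvalues $R$ and $J$, with $J=R>0$ at the origin. So it is a diffeomorphism of $\mathbb R^N$ for $t<T_*$, and the solution is smooth. The functions $R,R',J,J'$ are continuous for $t\geq0$ and $r$ in the compact interval $[0,\infty]$. This bounds the eigenvalues $R'/R$ and $J'/J$ of $\nabla\mathbf u$. If $T_*<\infty$, it also shows that $J(T_*,r)=0$ for some $r$, necessarily in $(0,\infty)$. Since $J$ is analytic in $t$, this zero has finite order, and \eqref{rep} gives the stated limits.
\end{proof}

We next express the quantities of \cite{BL} through $R$ and $J$. Fix $r$ with $m(r)>0$, and let $(\alpha,x,y,z,\omega)=(r,u_0,\phi_{0r},u_{0r},\rho_0)$. By \eqref{R}, the solution of \eqref{qs} is
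\[
q=R'/R,\qquad s=\sigma R^{-N}-c/N,\qquad \Gamma=1/R .
\]
Thus $R''=ksR$, $LJ=k\omega R^{1-N}$ and, on differentiating \eqref{R} in time, $LR'=0$. The Wronskian $W[f]=R'f'-R''f$ therefore satisfies $W[f]'=R'Lf$, which gives
\begin{equation}\label{W}
W[J]=q_0p_0-ks_0+k\omega\int_1^R\xi^{1-N}d\xi .
\end{equation}

\begin{lemma}\label{line}
Let $\omega>0$ and $\eta=J/\omega$. Then $W[\eta]=G(R)$. If $R$ is not constant and $t_i$ exists, then $\eta-\eta_i=\lambda_iR'$ for a constant $\lambda_i$. In particular,
\begin{equation}\label{lambda}
\lambda_iq_0=\frac1\omega-\eta_i(0),\qquad \lambda_iks_0=\frac z\omega-\eta_i'(0).
\end{equation}
\end{lemma}

\begin{proof}
The first claim is \eqref{W} divided by $\omega$. Both $\eta-\eta_i$ and $R'\not\equiv0$ solve $Lf=0$, and their Wronskian at $t_i$ is $G(R(t_i))=0$. So they are proportional.
\end{proof}

\section{Blow up and global solution}\label{osc}

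In this section and the next, $N=4$, $c>0$ and $\nu=\sqrt{kc}$. By \eqref{X},
\begin{equation}\label{virial}
\Big(\frac{X^2}2\Big)''+\nu^2\,\frac{X^2}2=X'^2+\frac{km}{X^2}+\frac{kc}4X^2 .
\end{equation}
The right side has time derivative $2X'(X''-kmX^{-3}+kcX/4)=0$. So it equals
\[
E(r)=u_0^2+\frac{km}{r^2}+\frac{kc}4r^2 .
\]

\begin{proposition}\label{key}
As long as $X>0$, the function $D=XX_r/r=RJ$ agrees with the solution of
\begin{equation}\label{D}
D''+\nu^2D=e:=2p_0q_0+k\rho_0-2ks_0,\qquad D(0)=1,\quad D'(0)=p_0+q_0 .
\end{equation}
This solution is positive for all $t$ if \eqref{thr} holds at $r$. Otherwise it has a zero in $(0,T)$.
\end{proposition}

\begin{proof}
Apply $r^{-1}\partial_r$ to \eqref{virial}. Since $m_r=r^3\rho_0$, we have $E_r/r=e$, and \eqref{D} follows. Hence
\[
D=\frac e{\nu^2}+\Big(1-\frac e{\nu^2}\Big)\cos\nu t+\frac{p_0+q_0}\nu\sin\nu t .
\]
This $T$-periodic function starts at $1$. It has no zero exactly when its amplitude is less than $|e|/\nu^2$, that is, when
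\begin{equation}\label{disc}
(p_0+q_0)^2+\nu^2-2e<0 .
\end{equation}
The left side equals $(p_0-q_0)^2-k(2\rho_0-c-4s_0)$, and $c+4s_0=\bar\rho_0$.
\end{proof}

\begin{corollary}\label{dich}
If \eqref{thr} holds for all $r>0$, the solution is global and $T$-periodic. Otherwise it breaks down before time $T$.
\end{corollary}

\begin{proof}
If \eqref{thr} holds for all $r>0$, then $\rho_0>0$ on $(0,\infty)$. So $m>0$, $R>0$ and $J=D/R>0$, and Lemma \ref{flow}(b) gives a global solution. It is $T$-periodic because $X^2$ is, by \eqref{virial}. If \eqref{thr} fails at some $r$, the solution of \eqref{D} vanishes at a time $t_c<T$. By Lemma \ref{flow}(a), no solution exists beyond $t_c$.
\end{proof}

\section{The region $\Theta_4$}\label{region}

It remains to compare \eqref{thr} with Definition \ref{deftheta}.

\begin{proposition}\label{same}
For each $r>0$, inequality \eqref{thr} holds if and only if $(r,u_0,\phi_{0r},u_{0r},\rho_0)\in\Theta_4$.
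\end{proposition}

\begin{proof}
If $\omega=0$, both statements are false. If $(x,y)=(0,0)$, they are the same inequality. So let $\omega>0$, which implies $\sigma>0$, and let $(x,y)\neq(0,0)$. By \eqref{virial}, $R^2$ is then a constant plus a nonzero sinusoid of period $T$. Let $R_-<R_+$ be the extreme values of $R$. Setting $R'=0$ in \eqref{energy} shows that the roots of \eqref{roots} are $y_m=\sigma R_+^{-4}$ and $y_M=\sigma R_-^{-4}$. With $b=k+2a=e/\omega$ we have $2G(R)=b-kR^{-2}$. So \eqref{window} says that
\begin{equation}\label{window2}
G(R_-)<0<G(R_+).
\end{equation}
At an extremum of $R$ we have $G(R)=W[\eta]=-R''\eta$ and $R''\neq0$. Since \eqref{thr} gives $\eta>0$, it implies \eqref{window2}. We may therefore assume \eqref{window2}, and must show that \eqref{thr} is equivalent to \eqref{between}.

By \eqref{window2}, $b>0$ and $R^2$ crosses the level $k/b$ twice in each period. Thus $0\leq t_1<t_2<T$. For real $\lambda$ let
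\[
F_\lambda=R(\eta-\lambda R')=D/\omega-\lambda(R^2/2)' .
\]
By \eqref{virial} and \eqref{D}, $F_\lambda''+\nu^2F_\lambda=b$. Hence
\[
Q(\lambda)=F_\lambda'^2+\nu^2F_\lambda^2-2bF_\lambda
\]
does not depend on $t$. It is a quadratic polynomial in $\lambda$ with positive leading coefficient, and \eqref{disc} says that $Q(0)<0$. By Lemma \ref{line}, $F_{\lambda_i}=R\eta_i$ has a double zero at $t_i$. So
\begin{equation}\label{explicit}
Q(\lambda_i)=0,\qquad R\eta_i=\frac b{\nu^2}\big(1-\cos\nu(t-t_i)\big)\geq0 .
\end{equation}
These two functions differ, so $\lambda_1\neq\lambda_2$ are the two roots of $Q$. Therefore \eqref{thr} holds if and only if $\lambda_1\lambda_2<0$.

If $x\neq0$, then by \eqref{lambda} this means that $1/\omega$ lies strictly between the nonnegative numbers $\eta_1(0)$ and $\eta_2(0)$. This is the first line of \eqref{between}.

If $x=0$, it means that $z/\omega$ lies strictly between $\eta_1'(0)$ and $\eta_2'(0)$. In this case $R$ has its extrema at $0$ and $T/2$, so $0<t_1<T/2<t_2<T$. By \eqref{explicit}, $\eta_i'(0)=-(b/\nu)\sin\nu t_i$, whence $\eta_1'(0)<\eta_2'(0)$. Since $\omega=ky/(\alpha a)$, we obtain the second line of \eqref{between}.
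\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Corollary \ref{dich} and Proposition \ref{same}.
\end{proof}

\begin{remark}
The hypothesis in \cite[Assumption 3.2]{BL} is that all solutions of $Lf=0$ have the period of $(q,s)$. We did not use it, and it always holds. Indeed, $R''=ksR$ gives
\[
(Rf)''+\nu^2Rf=R\,Lf+2W[f].
\]
If $Lf=0$, the right side is constant. Then $Rf$ is $T$-periodic, and so is $f$.
\end{remark}

\section{The zero background case}\label{c0}

Let $c=0$, and fix $r$ with $\sigma=s_0>0$. By \eqref{R}, $R'$ is strictly increasing. It is eventually positive, since otherwise $R\leq1$ and $R''\geq k\sigma$ for all $t\geq0$. So $R\to\infty$, and $R'$ has a zero $t_0\geq0$ exactly when $x\leq0$. Away from $t_0$,
\begin{equation}\label{quot}
(J/R')'=W[J]/R'^2 .
\end{equation}
This is the first order equation used in \cite{BL}, and its integrated form appears in \cite{M}. By \eqref{W}, $W[J]$ has a limit $W_\infty\in(-\infty,\infty]$ as $t\to\infty$. When $\omega>0$, the lower bound on $a$ in Definition \ref{defsigma} says that $W_\infty>0$.

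\begin{lemma}\label{inf}
If $J>0$ on $[0,\infty)$, then $W_\infty\geq0$. If also $\omega>0$ and $N\leq3$, then $W_\infty>0$.
\end{lemma}

\begin{proof}
For large $t$ we have $J/R'>0$, and we can use $R$ as the variable. By \eqref{quot}, $\int^\infty W[J]\,R'^{-3}dR$ cannot diverge to $-\infty$. By \eqref{energy}, $R'^2=O(\ln R)$, which rules out $W_\infty<0$. Now let $\omega>0$. If $N=2$, then $W_\infty=\infty$. If $N=3$ and $W_\infty=0$, then $W[J]=-k\omega/R$ and $R'$ is bounded, so the integral again diverges.
\end{proof}

\begin{proposition}\label{three}
If $\omega=0$, then $J>0$ on $[0,\infty)$ exactly when $x>0$ and $xz+ky\geq0$. If $\omega>0$ and $W_\infty>0$, then $J>0$ on $[0,\infty)$ exactly when $(\alpha,x,y,z,\omega)\in\Sigma_N$.
\end{proposition}

\begin{proof}
Let $\omega=0$, so that $W[J]\equiv(xz+ky)/\alpha$. If $J>0$, this constant is nonnegative by Lemma \ref{inf}. At $t_0$ it would equal $-R''J<0$, so $t_0$ does not exist and $x>0$. Conversely, under these two conditions $J/R'$ starts positive and does not decrease.

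Now let $\omega>0$ and $W_\infty>0$. By Lemma \ref{line} and \eqref{energy},
\begin{equation}\label{Gv}
W[\eta]=G(R)=a+\frac{R'^2-q_0^2}{2\sigma}.
\end{equation}
The zeros of $R'G(R)$ in $[0,\infty)$ are those of $t_0,t_1,t_2$ that exist. They cut $(0,\infty)$ into open intervals. By \eqref{quot}, $\eta/|R'|$ is monotone on each of them and increasing on the unbounded one. Since $\eta(0)>0$, it follows that $\eta>0$ on $[0,\infty)$ if and only if $\eta>0$ at these zeros.

At $t_0$, \eqref{Gv} reads $-R''\eta=a-q_0^2/(2\sigma)$. So the condition there is
\[
a<\frac{q_0^2}{2\sigma}=-\frac{x^2}{2\alpha y}.
\]
At $t_1$ and $t_2$ we have $R'^2=q_0^2-2\sigma a$ and $\eta=\lambda_iR'$. Recall that $R'$ increases from $q_0$, and note that $x=0$ forces $a<0$. There are three cases.
\begin{itemize}
\item If $a\geq0$ and $x>0$, there is no zero in $(0,\infty)$, and hence no condition.
\item If $a<0$, the condition at $t_0$ is automatic. The only zero of $G(R)$ is $t_1$, and $R'(t_1)>0$. The condition is $\lambda_1>0$.
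\item If $a\geq0$ and $x<0$, we need $a<q_0^2/(2\sigma)$. Then $t_1$ and $t_2$ exist, with $R'(t_1)<0<R'(t_2)$. The condition is $\lambda_1<0<\lambda_2$.
\end{itemize}
By \eqref{lambda}, this is the list in Definition \ref{defsigma}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zero}]
Sufficiency follows from Proposition \ref{three} and Lemma \ref{flow}(b). For necessity, suppose that the solution is global, so that $J>0$ by Lemma \ref{flow}(a). If $N\leq3$, Lemma \ref{inf} and Proposition \ref{three} give the result.

If $N\geq4$, no solution in our class is global, by the following argument, which Masaki \cite{M} used for finite mass. Since $\rho_0\in L^2$, the Cauchy-Schwarz inequality gives $m=o(r^{N/2})$. Hence the positive function $u_0^2/2+km\,r^{2-N}/(N-2)$ tends to $0$ as $r\to\infty$. Its derivative is $rW_\infty$. So $W_\infty<0$ for some $r$, contrary to Lemma \ref{inf}.
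\end{proof}

\begin{remark}
The decay of the data is needed on the borderline $a=-k/(N-2)$, where a single characteristic need not become singular. For example, when $N=4$, $c=0$ and $a=-k/2$, the calculation leading to \eqref{D} gives $D=1+(p_0+q_0)t$. Conditions on the borderline without decay are given in \cite{M}.
\end{remark}

\begin{remark}\label{sign}
The number $\eta_2(0)$ can be negative. Let $N=3$, $a=0$ and $x<0$, so that $t_2=2t_0$. The function $Z=2R-3(t-t_0)R'$ solves $LZ=0$. Integrating $(Z\eta_2'-Z'\eta_2)'=kZR^{-2}$ and using $W[\eta_2](0)=0$, we find
\[
\frac{q_0^2+2k\sigma}{k|q_0|}\,\eta_2(0)=\int_0^{2t_0}\frac Z{R^2}\,dt=\int_0^{2t_0}\Big(3-\frac1R\Big)dt .
\]
By convexity, $R\leq R(t_0)+|t-t_0|/t_0$ on $[0,2t_0]$. So the mean of $1/R$ is at least $\ln(1/R(t_0))=\ln(1+q_0^2/(2k\sigma))$, and $\eta_2(0)<0$ for large $|q_0|$. The inverted condition $\omega>1/\eta_2(0)$ then holds for every $\omega>0$, although $J$ has a zero.
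\end{remark}

\section{Final remarks}\label{final}

Theorem \ref{main} concerns system \eqref{radial} on $r>0$. For smoothness at the origin, the extra hypothesis $\rho_0(0)>0$ of Lemma \ref{flow}(c) is necessary. If $\rho_0(0)=0$ and the solution is smooth on $\mathbb R^4$, then $\nabla\mathbf u(t,0)=q(t)I$ with $q'=-q^2-kc/4$, and $q$ blows up. This hypothesis is \eqref{thr} at $r=0$. It does not follow from \eqref{thr} for $r>0$, as one sees by taking $u_0=0$ and $\rho_0$ strictly increasing from $0$. Thus the solution is globally smooth on $\mathbb R^4$ exactly when \eqref{thr} holds for all $r\geq0$.

The threshold can be checked in Eulerian variables. Let $p=u_r$, $q=u/r$ and $\bar\rho=c-4\phi_r/r$. For $N=4$, the ODE system of \cite{T,BL} gives
\[
\rho'=-(p+3q)\rho,\qquad \bar\rho\,'=-4q\bar\rho,\qquad (p-q)'=q^2-p^2+k(\rho-\bar\rho).
\]
Hence $H=k(2\rho-\bar\rho)-(p-q)^2$ satisfies $H'=-2(p+q)H$, and the sign of $H$ is preserved along characteristics.

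Finally, the two special cases worked out in Section 4 of the arXiv version of \cite{R24} differ from \eqref{thr}. In the notation used there, $k=c=1$, $G_0=\phi_{0r}/r$ and $\operatorname{div}E_0=1-\rho_0$. For $u_0\equiv0$, \eqref{thr} reads $\operatorname{div}E_0<\frac12+2G_0$, while \cite{R24} has $\operatorname{div}E_0>6G_0-\frac12$. At a point where $G_0=0$ the particle is at rest, and $(\rho,u_r)$ obeys the one-dimensional equations. There \eqref{oneD} gives $\operatorname{div}E_0<\frac12$, in agreement with \eqref{thr} and with the first case of Definition \ref{deftheta}.

\end{document}
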